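\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tk}{\tilde{k}}

\begin{document}

\title[A short proof of the Stein--Weiss inequality]{A short proof of the Stein--Weiss inequality\\ on non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Ruzhansky and Zhang stated necessary and sufficient conditions for the $L^p$-$L^q$-boundedness of $(-\Delta-|\rho|^2+\zeta^2)^{-\sigma/2}$ with two power weights on a non-compact symmetric space of any rank. We give a short proof of the characterization for the same full range of parameters. It rests on H\"older's inequality, weighted by the Poisson kernel, and on Schur's test over dyadic annuli. The conditions originally stated are incorrect for some indices, and we correct them. In particular, a further condition is needed in higher rank.
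\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A classical theorem of Stein and Weiss \cite{SW58} says that, for $0<\sigma<N$, the kernel $|x|^{-\beta}|x-y|^{\sigma-N}|y|^{-\alpha}$ defines a bounded operator from $L^p(\mathbb R^N)$ to $L^q(\mathbb R^N)$ when
\[
1<p\le q<\infty,\quad \alpha<\tfrac N{p'},\quad \beta<\tfrac Nq,\quad \alpha+\beta\ge0,\quad \sigma=\alpha+\beta+N\big(\tfrac1p-\tfrac1q\big).
\]
The last condition is forced by dilations. On a Riemannian symmetric space $\X=G/K$ of non-compact type there are no dilations, and the behavior at infinity has to be studied separately.

Let $|\rho|^2$ be the bottom of the $L^2$-spectrum of $-\Delta$ on $\X$. We consider the inequality
\begin{equation}\label{SW}
\big\||\cdot|^{-\beta}(-\Delta-|\rho|^2+\zeta^2)^{-\frac\sigma2}(|\cdot|^{-\alpha}f)\big\|_{q}\lesssim\|f\|_{p},
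\end{equation}
where $|x|$ is the distance to the origin. The unweighted case was settled by Anker \cite{Ank92} and by Cowling, Giulini and Meda \cite{CGM93}. With weights, large $\zeta$ was treated in \cite{KKR22}, and the case $\zeta=0$, $p=q=2$ in \cite{KRZ23a}. Kumar, Ruzhansky and Zhang \cite[Theorem 1.1]{KRZ23b} then stated a characterization for all parameters. We know of no other proof in that generality.

Our purpose is to give a simpler one. The statement in \cite{KRZ23b} is false for some indices, so it cannot be proved literally. We prove the corrected equivalence, with no restriction on the rank or on the parameters. Remark \ref{compare} lists every difference, with counterexamples.

\subsection{Statement of main results}
Let $\ell$, $n$ and $\nu$ be the rank, the dimension and the pseudo-dimension of $\X$. Throughout, $\zeta\ge0$ and $\sigma>0$, with $\sigma<\nu$ if $\zeta=0$. The convolution kernel $k$ of $(-\Delta-|\rho|^2+\zeta^2)^{-\sigma/2}$ is positive and bi-$K$-invariant, and $k(z^{-1})=k(z)$. Its size is known, see \cite[Theorem 4.2.2]{AJ99} and \cite{Ank92}. For $|z|\le1$,
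\begin{equation}\label{k0}
k(z)\asymp|z|^{\sigma-n}\ \text{ if }\sigma<n,\qquad k(z)\asymp\log\tfrac2{|z|}\ \text{ if }\sigma=n,\qquad k(z)\asymp1\ \text{ if }\sigma>n.
\end{equation}
For $|z|\ge1$, with $\varphi_0$ the ground spherical function,
\begin{equation}\label{kinf}
k(z)\asymp\tk(z):=\varphi_0(z)\,e^{-\zeta|z|}
\begin{cases}(1+|z|)^{\frac{\sigma-\nu-1}2}&\text{if }\zeta>0,\\ (1+|z|)^{\sigma-\nu}&\text{if }\zeta=0.\end{cases}
\end{equation}
Fix a cut-off $0\le\psi_0\le1$, depending only on $|z|$, which equals $1$ for $|z|\le\frac12$ and $0$ for $|z|\ge1$. Put $\psi_\infty=1-\psi_0$. The operator in \eqref{SW} is $T=T^0+T^\infty$, where $T^0$ and $T^\infty$ have the kernels
\[
|x|^{-\beta}(\psi_0k)(y^{-1}x)\,|y|^{-\alpha}\qquad\text{and}\qquad|x|^{-\beta}(\psi_\infty k)(y^{-1}x)\,|y|^{-\alpha}.
\]
Passing to adjoints replaces $(p,q,\alpha,\beta)$ by $(q',p',\beta,\alpha)$. It is therefore enough to state and prove the result for $\frac1p+\frac1q\le1$. Set
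\[
\sigma_0=\alpha+\beta+n\Big(\frac1p-\frac1q\Big),\qquad\tau=\frac12-\frac{\zeta}{2|\rho|},\qquad
\theta=\begin{cases}\frac\sigma2-\frac{\ell+1}2\tau&\text{if }\zeta>0,\\ \sigma-\frac\nu2&\text{if }\zeta=0.\end{cases}
\]
Both operators will require the conditions
\begin{equation}\label{basic}
p\le q,\qquad\alpha+\beta\ge0,\qquad\alpha<\tfrac n{p'}\ \text{ if }\alpha>0,\qquad\beta<\tfrac nq\ \text{ if }\beta>0.
\end{equation}
The last two say that $|\cdot|^{-\alpha}$ is locally in $L^{p'}$ and that $|\cdot|^{-\beta}$ is locally in $L^q$.

\begin{theorem}\label{main}
Let $\alpha,\beta\in\mathbb R$, and let $1\le p,q\le\infty$ satisfy $\frac1p+\frac1q\le1$.
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item $T^0$ is $L^p$-$L^q$-bounded if and only if \eqref{basic} holds, $\sigma\ge\sigma_0$, and, in case $q=\infty$ and $\sigma=\sigma_0$, also $\beta<0<\alpha+\beta$.
\item $T^\infty$ is $L^p$-$L^q$-bounded if and only if \eqref{basic} holds together with one of the following:
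\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item $\frac1p>\tau$;
\item $\frac1p=\tau>\frac1q$, $\alpha>\theta$ and $\alpha+\beta\ge\theta$, the last inequality being strict if $\theta=0$;
\item $\frac1p=\frac1q=\tau$, $\zeta>0$, $\alpha>\theta$, and
\begin{equation}\label{new}
\alpha+\beta\ge\tfrac\sigma2,\qquad2\alpha+\beta\ge\sigma-\tau,\qquad\text{not both with equality;}
\end{equation}
\item $p=q=2$, $\zeta=0$, $\min\{\alpha,\beta\}>\theta$ and $\alpha+\beta\ge\sigma$.
\end{enumerate}
\end{enumerate}
Since the kernels are non-negative, the Stein--Weiss inequality \eqref{SW} holds if and only if the conditions in \textup{(1)} and \textup{(2)} are both satisfied.
\end{theorem}

\begin{remark}\label{compare}
Cases (i), (ii), (iii), (iv) above correspond to cases (i)--(ii), (iii) and (v), (iv), (vi) of \cite[Theorem 1.1]{KRZ23b}. The two statements differ in exactly the following four points.
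\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=3pt]
\item The condition $\alpha+\beta\ge0$ is omitted there for $T^\infty$, which would admit $\alpha=0$, $\beta=-1$ when $\zeta>|\rho|$. This is only a slip, as the condition appears in \cite[Corollary 3.13]{KRZ23b}.

\item All indices with $q=\infty$ and $\sigma=\sigma_0$ are excluded there. But $T^0$ is bounded on $L^\infty$ for $\sigma=1$, $\alpha=\frac32$, $\beta=-\frac12$. For the Euclidean counterpart of this endpoint, in dual form, see \cite{DP20}.

\item In cases (ii) and (iii), the condition on the individual weights there is $\min\{\alpha,\beta\}>\theta$. Together with \eqref{basic} it implies our conditions in case (ii), but $\beta>\theta$ is not necessary in either case. For example, take the hyperbolic space $\mathbb H^3$ with $\zeta=|\rho|=1$, $\sigma=2$, $p=q=\infty$, $\alpha=\frac32$ and $\beta=0<1=\theta$. Here $k(z)=e^{-|z|}/(4\pi\sinh|z|)$. As $k$ and $|\cdot|^{-3/2}$ both decrease with the distance, their convolution is largest at the origin. There it equals $\int_0^\infty r^{-3/2}e^{-r}\sinh r\dd r<\infty$, so \eqref{SW} holds.

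\item In case (iii), only the first inequality of \eqref{new} appears there. The rest of \eqref{new} follows from it and from $\alpha>\theta$ when $\ell=1$ or $\zeta=|\rho|$, but not in general. If $\ell\ge2$, the indices
\[
\zeta=\tfrac{|\rho|}2,\qquad p=q=4,\qquad\sigma=\tfrac23,\qquad\alpha=0,\qquad\beta=\tfrac13
\]
meet all the conditions of \cite{KRZ23b}, yet $2\alpha+\beta<\sigma-\tau$ and \eqref{SW} fails. The proof of \cite[Proposition 3.12]{KRZ23b} uses in effect the first estimate of \eqref{phinorm} below with $\frac{\ell+1}2$ in place of $\ell$, which is correct only in rank one.
\end{enumerate}
\end{remark}

\subsection{Strategy of proof}
The proof in \cite{KRZ23b} cuts $\X\times\X$ into seven regions and estimates eight operators. It uses the unweighted theorem, a Hardy--Littlewood--P\'olya lemma on $\X$, and several forms of the Kunze--Stein phenomenon. We assume only \eqref{k0}, \eqref{kinf}, Young's inequality, and the standard facts recalled in Section \ref{prelim}.

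On dyadic annuli the weights are essentially constant, so boundedness reduces to Schur's test for a matrix of norms (Lemma \ref{schur}). For $T^0$, the entries are estimated by the inequalities of H\"older and Young. For $T^\infty$, the tool is Lemma \ref{herz}, which is the usual proof of Young's inequality with a power of the Poisson kernel inserted. It settles case (i) at once. It also yields the Kunze--Stein estimate we need, and its localized form gives the sharp matrix entries in case (iii).

Several ideas are borrowed. Separating $|x|\asymp|y|$ from the rest goes back to \cite{SW58}. Dyadic pieces, the local Harnack inequality and testing on bump functions all occur in \cite{KRZ23b}, as do the concentration of the kernel near the $\rho$-axis and a version of Lemma \ref{KS}(2). For $p=q$ and $r=\infty$, Lemma \ref{herz} is Herz's principle \cite{Her70}. Related mixed-exponent bounds are in \cite[Lemma 5.1]{APV12} and, on buildings, in \cite{Paw26}, which also proves Herz's bound by Schur's test. Lemma \ref{KS}(1) is the classical radial case of the Kunze--Stein phenomenon \cite{KS60,Cow78}, and we include a proof by standard arguments. We have not seen elsewhere the localization in Lemma \ref{herz} or the test functions that lead to \eqref{new}.

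\subsection{Applications}
If $\zeta=|\rho|$ and $1<p\le q<\infty$, only case (i) occurs, so the Hardy--Sobolev inequality of \cite{KRZ23b} stands as stated. At the critical shift the answer changes. Taking $\alpha=0$ in (1) and (2)(iii) gives the following.

\begin{corollary}[Hardy inequality at the critical shift]
Let $2<p<\infty$ and $\zeta=(1-\frac2p)|\rho|$. Then $|\cdot|^{-\beta}(-\Delta-|\rho|^2+\zeta^2)^{-\sigma/2}$ is bounded on $L^p(\X)$ if and only if
\[
\sigma<\tfrac{\ell+1}p,\qquad\max\big\{\tfrac\sigma2,\sigma-\tfrac1p\big\}\le\beta\le\sigma,\qquad(\sigma,\beta)\ne\big(\tfrac2p,\tfrac1p\big).
\]
\end{corollary}

\section{Preliminaries}\label{prelim}
Our notation follows \cite{Hel00}. Functions on $\X$ are viewed as right-$K$-invariant functions on $G$, and \emph{radial} means bi-$K$-invariant. All functions below are non-negative, and $f*h(x)=\int_Gf(y)h(y^{-1}x)\dd y$. We write
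\[
\langle x\rangle=1+|x|,\qquad B_r=\{|x|\le r\},\qquad A_j=B_{2^j}\setminus B_{2^{j-1}}.
\]
One has $|B_r|\asymp r^n$ for $r\le1$ and $|B_r|\asymp r^{(\ell-1)/2}e^{2|\rho|r}$ for $r\ge1$, see \cite{Str81}.

Let $x^+\in\overline{\mathfrak a^+}$ be the Cartan component of $x$, so that $|x|=|x^+|$. It satisfies \cite[Lemma 2.3]{Kas08}
\begin{equation}\label{triangle}
|(xy)^+-x^+|\le|y|,\qquad|(xy)^+-y^+|\le|x|.
\end{equation}
For $H\in\mathfrak a$, put $\rho(H)=\langle\rho,H\rangle$ and let $H^\perp$ be the component of $H$ orthogonal to $\rho$. On $\overline{\mathfrak a^+}$ we have $\rho(H)\asymp|H|$. Radial functions are integrated against a measure $\delta(H)\dd H$ on $\mathfrak a^+$. The density satisfies $\delta(H)\lesssim e^{2\rho(H)}$, and $\delta(H)\asymp e^{2\rho(H)}$ at distance at least $1$ from the walls.

Let $P$ be the Poisson kernel, that is, the $N$-invariant function on $\X$ with $P(\exp H)=e^{2\rho(H)}$. For $0\le t\le1$, consider the spherical function $\Phi_t(z)=\int_KP(\kappa z)^t\dd\kappa$. Thus $\Phi_0=1$ and $\Phi_{1/2}=\varphi_0$. By \cite[Chapter IV]{Hel00}, we have $\Phi_t(z^{-1})=\Phi_{1-t}(z)=\Phi_t(z)$, and both $F=P^t$ and $F=\Phi_t$ satisfy $\int_KF(x\kappa z)\dd\kappa=F(x)\Phi_t(z)$. Hence, for these $F$ and every radial $g$,
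\begin{equation}\label{eigen}
\int_Gg(y^{-1}x)F(y)\dd y=\int_Gg(x^{-1}y)F(y)\dd y=F(x)\int_Gg\,\Phi_t .
\end{equation}
For $H\in\overline{\mathfrak a^+}$, by \cite[Section 3]{NPP14} and \cite[Proposition 2.2.12]{AJ99},
\begin{equation}\label{phi}
\Phi_t(\exp H)\asymp e^{-2t\rho(H)}\quad(0\le t<\tfrac12),\qquad
\varphi_0(\exp H)\asymp e^{-\rho(H)}\prod_{\gamma\in\Sigma_r^+}(1+\langle\gamma,H\rangle).
\end{equation}
The product runs over the $\frac{\nu-\ell}2$ positive reduced roots. It follows that $\varphi_0\in L^s$ for all $s>2$ and that, for $j\ge0$,
\begin{equation}\label{phinorm}
\|\Phi_{1/p}\|_{L^p(A_j)}\asymp2^{j\ell/p}\quad(2<p\le\infty),\qquad\|\varphi_0\|_{L^2(A_j)}\asymp2^{j\nu/2}.
\end{equation}

For $p\le q$, we define $u$ by $\frac1u=\frac1{p'}+\frac1q$. Young's inequality on the unimodular group $G$ reads $\|f*h\|_q\le\|f\|_p\|h\|_u$. If $1<p<q<\infty$, it remains true, up to a constant, with the weak $L^u$-norm of $h$. See \cite[Sections 1.2 and 1.4]{Gra14}.

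\begin{lemma}\label{schur}
Let $p\le q$, let $(A_j)$ be a countable partition of $\X$, and let $c_{ij}$ be the $L^p$-$L^q$-norm of $\one_{A_i}S\one_{A_j}$, where $S$ has a non-negative kernel. If the matrix $(c_{ij})$ has bounded row and column sums, then $S$ is $L^p$-$L^q$-bounded. For $q=\infty$, it suffices that $\sup_i\sum_jc_{ij}<\infty$.
\end{lemma}

\begin{proof}
We have $\|\one_{A_i}Sf\|_q\le\sum_jc_{ij}\|\one_{A_j}f\|_p$. By Schur's test, $(c_{ij})$ is bounded on $\ell^q$, and the $\ell^q$-norm of a sequence is at most its $\ell^p$-norm.
\end{proof}

\begin{lemma}\label{herz}
Let $1<p\le q\le\infty$, let $h$ be radial, and put $\dd\mu=h^u\,\Phi_{u/q}\dd z$. For $0<r\le\infty$,
\[
\|f*h\|_{L^q(B_r)}\le\mu(G)^{\frac1{p'}}\,\sup_{H\in\mathfrak a}\mu\big(\{z:|z^+-H|\le r\}\big)^{\frac1q}\,\|f\|_p .
\]
In particular, $\|f*h\|_q\le\mu(G)^{1/u}\|f\|_p$.
\end{lemma}

\begin{proof}
For $q=\infty$ this is H\"older's inequality. Otherwise put $t=u/q=1-u/p'$ and $z=y^{-1}x$, and write
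\[
f(y)h(z)=\Big(h(z)^u\frac{P(y)^t}{P(x)^t}\Big)^{\frac1{p'}}\Big(f(y)^ph(z)^u\frac{P(x)^{1-t}}{P(y)^{1-t}}\Big)^{\frac1q}\big(f(y)^p\big)^{\frac1p-\frac1q}.
\]
By \eqref{eigen}, the first bracket has integral $\mu(G)$ in $y$. H\"older's inequality thus gives
\[
(f*h)(x)^q\le\mu(G)^{\frac q{p'}}\,\|f\|_p^{q-p}\int_Gf(y)^p\,h(z)^u\,\frac{P(x)^{1-t}}{P(y)^{1-t}}\dd y.
\]
Now integrate over $x\in B_r$, with $y$ fixed. For such $x$, \eqref{triangle} shows that $z$ lies in the bi-$K$-invariant set $E_y=\{z:|z^+-(y^{-1})^+|\le r\}$. By \eqref{eigen} with $g=h^u\one_{E_y}$, and since $\Phi_{1-t}=\Phi_t$, the integral in $x$ is at most $f(y)^p\mu(E_y)$. Integrating in $y$ finishes the proof.
\end{proof}

\begin{lemma}\label{KS}
Let $h$ be radial.
\begin{enumerate}[leftmargin=*]
\item If $2\le p<q\le\infty$, then $\|f*h\|_q\lesssim\|h\|_{p'}\|f\|_p$.
\item If $r\ge1$, then $\|f*h\|_{L^2(B_r)}\lesssim r^{\nu/2}\|h\|_2\|f\|_2$.
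\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we may assume $q<\infty$. Let $\check h(x)=h(x^{-1})$. For radial $g$, Lemma \ref{herz} on $L^2$ gives $\int g\,(\check h*h)=\int(h*g)\,h\le\|h\|_2^2\int g\,\varphi_0$. As $\check h*h$ is radial, this means that $\check h*h\le\|h\|_2^2\,\varphi_0$. So the adjoint of $f\mapsto f*h$ satisfies, for any $g$ on $\X$,
\[
\|g*\check h\|_2^2=\int g\,(g*\check h*h)\le\|h\|_2^2\int g\,(g*\varphi_0).
\]
By Lemma \ref{herz}, the last integral is at most $\big(\int\varphi_0^{1+q/2}\big)^{2/q}\|g\|_{q'}^2$. This proves (1) for $p=2$. If $g$ is supported in $B_r$, we may replace $\varphi_0$ by $\varphi_0\one_{B_{2r}}$. The same lemma then bounds the integral by $\|g\|_2^2\int_{B_{2r}}\varphi_0^2\lesssim r^\nu\|g\|_2^2$, which proves (2). Finally, for $p>2$, H\"older's inequality gives
\[
f*h\le\big(f^{p/2}*h^{p'/2}\big)^{2/p}\,\|h\|_{p'}^{p'(1-2/p)},
\]
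and (1) follows from the case of the exponents $2$ and $2q/p$.
\end{proof}

\section{Proof of the main theorem}
We prove sufficiency for $T^0$, then for $T^\infty$, and finally necessity. Recall that $\frac1p+\frac1q\le1$. In particular, $p=1$ forces $q=\infty$.

\subsection{\texorpdfstring{$L^p$-$L^q$-boundedness of $T^0$}{Lp-Lq-boundedness of T0}}
Put $a=\frac n{p'}-\alpha$ and $b=\frac nq-\beta$, so that $a+b=n-\sigma_0$. Under \eqref{basic} we have $a,b\ge0$. Moreover, $a>0$ if $p>1$, and $b>0$ unless $q=\infty$ and $\beta=0$.

\begin{proposition}
The conditions of Theorem \ref{main}(1) are sufficient.
\end{proposition}

\begin{proof}
If $p=1$, they reduce to $\alpha=\beta=0$ and $\sigma>n$, and then the kernel is bounded. Let $p>1$, so that $\sigma_0<n$. If $\sigma\ge n$, replace $\sigma$ by any number in $(\sigma_0,n)$. In all cases we now have $\psi_0k\lesssim|\cdot|^{\sigma-n}\one_{B_1}$, with $0<\sigma<n$ and $\eta:=\sigma-\sigma_0\ge0$. We apply Lemma \ref{schur} to the annuli $A_j$, $j\in\mathbb Z$.

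Let $|i-j|\le1$. On $A_i\times A_j$, the kernel is supported where $|y^{-1}x|\le\varrho:=\min\{1,2^{j+2}\}$. Note that $\sigma-n+\frac nu=\eta+\alpha+\beta$. If this number is positive, Young's inequality gives
\[
c_{ij}\lesssim2^{-j(\alpha+\beta)}\,\big\||\cdot|^{\sigma-n}\big\|_{L^u(B_\varrho)}\asymp2^{-j(\alpha+\beta)}\varrho^{\,\eta+\alpha+\beta}\lesssim1.
\]
Otherwise $\eta=\alpha+\beta=0$. Then $q<\infty$ by hypothesis, and $p<q$ because $\sigma_0=\sigma>0$. The function $|\cdot|^{\sigma-n}\one_{B_1}$ is in weak $L^u$, so again $c_{ij}\lesssim1$.

Let $|i-j|\ge2$ and $M=\max\{i,j\}$. On $A_i\times A_j$ we have $|y^{-1}x|>2^{M-2}$, so $c_{ij}=0$ unless $M\le1$. For $M\le1$, H\"older's inequality gives
\[
c_{ij}\lesssim2^{M(\sigma-n)+ib+ja}=2^{M\eta-b(M-i)-a(M-j)}.
\]
If $b>0$, this is $\lesssim2^{-\min\{a,b\}|i-j|}$. If $b=0$, then $q=\infty$ and $\beta=0$, so $\eta>0$ by hypothesis. The row sums are then bounded by a multiple of $\sum_{m\ge0}2^{-am}+\sum_{j\le1}2^{j\eta}$. Lemma \ref{schur} applies in both cases.
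\end{proof}

\subsection{\texorpdfstring{$L^p$-$L^q$-boundedness of $T^\infty$}{Lp-Lq-boundedness of Tinfty}}\label{far}
The function $\tk$ of \eqref{kinf} is defined on all of $\X$, and $\psi_\infty k\lesssim\tk$. By \eqref{triangle} and \eqref{phi}, it has the Harnack property: $\tk(y^{-1}x)$ changes by a bounded factor when $x$ or $y$ moves a bounded distance. Writing $H=z^+$ and using $\rho(H)\le|\rho||H|$, we also have
\begin{equation}\label{crude}
\tk(z)\lesssim\langle z\rangle^{C}e^{-2(1-\tau)\rho(H)}.
\end{equation}
In this subsection, and wherever $T^\infty$ is studied below, $A_0$ denotes the ball $B_1$, and we use the partition $(A_j)_{j\ge0}$. We write $r=2^i$ and $R=2^j$, and put
\[
k_j=\tk\,\one_{A_j},\qquad\Gamma_j=\{z\in A_j:|(z^+)^\perp|\le\sqrt R\}.
\]

\begin{lemma}\label{sizes}
Let $0\le\zeta\le|\rho|$ and $\frac1s=1-\tau$. Then $\|k_j\|_s\asymp R^\theta$. If $\zeta=0$, then $\int k_j\varphi_0\asymp R^\sigma$. If $\zeta>0$, then for all $H_0\in\mathfrak a$ and $r\ge1$,
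\[
\int k_j\Phi_\tau\lesssim R^{\frac\sigma2},\qquad
\int_{|z^+-H_0|\le r}k_j\Phi_\tau\lesssim R^{\frac\sigma2}\,\frac rR\,\min\Big\{1,\frac r{\sqrt R}\Big\}^{\ell-1},
\]
and $\int_{\Gamma_j}k_j\Phi_\tau\asymp R^{\sigma/2}$ for large $j$.
\end{lemma}

\begin{proof}
For $\zeta=0$, use \eqref{phinorm}. Let $\zeta>0$. On $\overline{\mathfrak a^+}$ we have $|H|-\rho(H)/|\rho|\asymp|H^\perp|^2/|H|$, so by \eqref{phi},
\[
k_j(\exp H)\lesssim R^{\frac{\sigma-\ell-1}2}\,e^{-2(1-\tau)\rho(H)}\,e^{-c|H^\perp|^2/R}.
\]
For large $j$, the two sides are comparable on $\Gamma_j$, where all positive roots have size $R$ and $\delta(H)\asymp e^{2\rho(H)}$. In both $k_j^s\,\delta$ and $k_j\Phi_\tau\,\delta$, the exponentials of $\rho(H)$ cancel, and it remains to integrate the Gaussian. Its integral over $\{|H|\le R\}$, or over the part of $\mathfrak a^+$ corresponding to $\Gamma_j$, is comparable to $R\cdot R^{(\ell-1)/2}$. Its integral over a ball of radius $r$ is $\lesssim r\min\{r,\sqrt R\}^{\ell-1}$. All the estimates follow, because $\frac{\sigma-\ell-1}2+\frac{\ell+1}{2s}=\theta$.
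\end{proof}

\begin{proposition}
The conditions of Theorem \ref{main}(2) are sufficient.
\end{proposition}

\begin{proof}
By the Harnack property, any function $F=f*\tk$ is essentially constant on $B_1$. Since $|\cdot|^{-\beta}\in L^q(B_1)$, this gives $\||\cdot|^{-\beta}F\|_q\lesssim\|\langle\cdot\rangle^{-\beta}F\|_q$. The same argument for the adjoint removes the singularity of $|\cdot|^{-\alpha}$. So it suffices to bound the operator $S$ with kernel
\[
\langle x\rangle^{-\beta}\,\tk(y^{-1}x)\,\langle y\rangle^{-\alpha}.
\]

\smallskip\noindent\emph{Case (i).} Since $\alpha+\beta\ge0$, we have $\langle x\rangle^{-\beta}\langle y\rangle^{-\alpha}\le\langle y^{-1}x\rangle^{|\beta|}$. Hence $Sf\le f*h$, with $h=\langle\cdot\rangle^{|\beta|}\tk$. This function is bounded, which settles $p=1$. For $p>1$, note that $u/q\le\frac12$. By \eqref{phi} and \eqref{crude},
\[
h^u\,\Phi_{u/q}\,\delta\lesssim(1+|H|)^Ce^{-2u(\frac1p-\tau)\rho(H)}.
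\]
This is integrable on $\mathfrak a^+$, and Lemma \ref{herz} applies.

\smallskip\noindent\emph{Cases (ii)--(iv).} Now $\frac1p=\tau$, so $p\ge2$ and $p'$ is the exponent $s$ of Lemma \ref{sizes}. We apply Lemma \ref{schur}. On $A_i\times A_j$, the product of the weights is comparable to $r^{-\beta}R^{-\alpha}$. We split the matrix into three parts, using an integer $J\ge2$ chosen in the first step.

\smallskip\noindent\emph{Entries with $i\ge j+J$.} In case (iv), the hypotheses are symmetric in $\alpha$ and $\beta$, so these entries are covered by the third step applied to the adjoint. In the other cases $q>p'$. Then \eqref{crude} shows that the $L^q$-norm of $\tk$ on $\{|z|\ge r/4\}$ is $O(e^{-cr})$. Since $\|\one_{A_j}f\|_1\lesssim e^{CR}\|f\|_p$, Young's inequality gives
\[
c_{ij}\lesssim r^{C}e^{CR-cr}\lesssim e^{-cr/2}
\]
if $J$ is large enough. These entries have a finite sum.

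\smallskip\noindent\emph{Entries with $|i-j|<J$.} Here $\tk$ may be replaced by $k_0+\dots+k_{j+J}$. In case (ii), Lemmas \ref{KS}(1) and \ref{sizes} give
\[
c_{ij}\lesssim R^{-\alpha-\beta}\Big(\sum_{m=0}^{j+J}2^{m\theta p'}\Big)^{1/p'}.
\]
This is bounded, because $\alpha+\beta\ge\max\{\theta,0\}$, with strict inequality if $\theta=0$. Lemmas \ref{herz} and \ref{sizes} give $c_{ij}\lesssim R^{\sigma/2-\alpha-\beta}\le1$ in case (iii), and $c_{ij}\lesssim R^{\sigma-\alpha-\beta}\le1$ in case (iv).

\smallskip\noindent\emph{Entries with $j\ge i+J$.} Here $\tk$ may be replaced by $k_{j-1}+k_j+k_{j+1}$. Lemmas \ref{KS} and \ref{sizes} give
\[
c_{ij}\lesssim r^{-\beta}R^{\theta-\alpha}\ \text{ in case (ii)},\qquad c_{ij}\lesssim r^{\frac\nu2-\beta}R^{\theta-\alpha}\ \text{ in case (iv)}.
\]
Both bounds are at most $(r/R)^{\alpha-\theta}=2^{-(\alpha-\theta)(j-i)}$, and $\alpha>\theta$. In case (iii), Lemmas \ref{herz} and \ref{sizes} give
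\begin{equation}\label{Lambda}
c_{ij}\lesssim r^{-\beta}R^{\frac\sigma2-\alpha}\Big(\frac rR\Big)^\tau\min\Big\{1,\frac r{\sqrt R}\Big\}^{(\ell-1)\tau}=:2^{\Lambda(i,j)}.
\end{equation}
The exponent $\Lambda$ is linear on each of the sectors $0\le i\le j/2$ and $j/2\le i\le j$. On their edges,
\[
\Lambda(0,1)=\theta-\alpha,\qquad\Lambda(1,2)=\sigma-\tau-2\alpha-\beta,\qquad\Lambda(1,1)=\tfrac\sigma2-\alpha-\beta.
\]
By hypothesis, all three numbers are $\le0$, the first is negative, and so is one of the other two. Hence, for some $\varepsilon>0$, either $\Lambda\le-\varepsilon(j-i)$ on both sectors or $\Lambda\le-\varepsilon|j-2i|$ on both sectors.

Each of the three parts thus has bounded row and column sums.
\end{proof}

\subsection{Necessity}
\begin{proposition}
The conditions of Theorem \ref{main} are necessary.
\end{proposition}

\begin{proof}
\emph{Conditions \eqref{basic}.} Suppose that $T^0$ or $T^\infty$ is bounded. The corresponding convolution kernel is bounded below on the shell $\frac14\le|z|\le\frac12$ or on the shell $1\le|z|\le2$. So the image of the indicator function of $B_3\setminus B_{1/8}$ is $\gtrsim|x|^{-\beta}$ on $B_{1/8}$. Thus $|\cdot|^{-\beta}$ is locally in $L^q$ and, by duality, $|\cdot|^{-\alpha}$ is locally in $L^{p'}$.

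Next, take a ball of radius $\varrho+2$ centered at distance $R\ge8$ from the origin, where $1\le\varrho\le R/2$. The image of its indicator function is $\gtrsim R^{-\alpha-\beta}$ on the concentric ball of radius $\varrho$. Hence
\[
R^{-\alpha-\beta}|B_\varrho|^{1/q}\lesssim|B_{\varrho+2}|^{1/p}\lesssim|B_\varrho|^{1/p}.
\]
Let $R\to\infty$. The choice $\varrho=1$ gives $\alpha+\beta\ge0$. The choice $\varrho=R/2$ gives $p\le q$, since volumes grow exponentially.

\smallskip\noindent\emph{The operator $T^0$.} By \eqref{basic}, $\sigma_0\le n$. If $\sigma<n$, then $T^0\one_{A_j}\gtrsim2^{j(\sigma-\alpha-\beta)}$ on $A_j$ for $j\le-2$. Letting $j\to-\infty$ gives $\sigma\ge\sigma_0$.

Now let $q=\infty$ and $\sigma=\sigma_0=\alpha+\beta+\frac np$. We already know that $\beta\le0\le\alpha+\beta$. The norm of $T^0$ is the essential supremum, over $x$, of the $L^{p'}$-norm in $y$ of its kernel. If $\alpha+\beta=0$, then $\psi_0k\notin L^{p'}$ by \eqref{k0}, and this norm is infinite for every $x$ other than the origin. If $\beta=0<\alpha$, then $p>1$ and $\sigma<n$. The kernel is then $\gtrsim|y|^{-n/p'}$ for $|x|\le|y|\le\frac14$, so its norm tends to infinity as $|x|\to0$. Hence $\beta<0<\alpha+\beta$.

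\smallskip\noindent\emph{The operator $T^\infty$: testing on a unit ball.} Let $|x_0|\ge2$, and restrict $x$ to the unit ball centered at $x_0$. By the Harnack property, the boundedness of $T^\infty$ implies
\begin{equation}\label{test}
\big\|\tk(y^{-1}x_0)\,|y|^{-\alpha}\big\|_{L^{p'}(\{y\,:\,|y^{-1}x_0|\ge2\})}\lesssim|x_0|^\beta .
\end{equation}
Fixing $x_0$, we see that the sequence $2^{-j\alpha}\|k_j\|_{p'}$ belongs to $\ell^{p'}$. If $\frac1p<\tau$, then $p'<s$, and Lemma \ref{sizes} and \eqref{crude} give
\[
R^{\theta s}\asymp\|k_j\|_s^s\le\|k_j\|_\infty^{s-p'}\|k_j\|_{p'}^{p'}\lesssim e^{-cR}\|k_j\|_{p'}^{p'},
\]
a contradiction. So $\frac1p\ge\tau$, and it remains to treat $\frac1p=\tau$.

In that case $\|k_j\|_{p'}\asymp2^{j\theta}$ and $p'<\infty$, so $\alpha>\theta$. Next take $|x_0|=2R$ in \eqref{test} and keep only those $y$ with $|y^{-1}x_0|\le R$. They satisfy $|y|\asymp R$, and we get
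\[
\Big(\sum_{m=2}^j2^{m\theta p'}\Big)^{1/p'}\lesssim2^{j(\alpha+\beta)}.
\]
Thus $\alpha+\beta\ge\theta$, with strict inequality if $\theta=0$. This proves the conditions in (ii). If $\zeta=0$ and $p=q=2$, duality also gives $\beta>\theta$.

\smallskip\noindent\emph{The operator $T^\infty$: testing on spherical functions.} Let $\frac1p=\frac1q=\tau$. Suppose first that $\zeta=0$. Let $j$ be large, and let $f$ be the restriction of $\varphi_0$ to $\{R/4\le|y|\le2R\}$. If $x\in A_{j-2}$ and $y^{-1}x\in A_j$, then $y$ lies in this set. So by \eqref{eigen} and Lemma \ref{sizes},
\[
T^\infty f\gtrsim R^{-\alpha-\beta}\,\varphi_0*k_j\asymp R^{\sigma-\alpha-\beta}\varphi_0\qquad\text{on }A_{j-2}.
\]
By \eqref{phinorm}, $\alpha+\beta\ge\sigma$, which completes (iv).

Finally, let $\zeta>0$. Take $i$ large and $i+2\le j\le2i$, so that $\sqrt R\le r\le R/4$. Put
\[
E_j=\big\{y:R/4\le|y|\le2R,\ |((y^{-1})^+)^\perp|\le2r\big\},\qquad f_j=R^{-\tau}\,\Phi_\tau\one_{E_j}.
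\]
The set $E_j^{-1}$ corresponds to a subset of $\mathfrak a^+$ of Lebesgue measure $\lesssim Rr^{\ell-1}$. Hence $\|f_j\|_p\lesssim r^{(\ell-1)\tau}$ by \eqref{phi}. If $x\in A_i$ and $y^{-1}x\in\Gamma_j$, then $y\in E_j$ by \eqref{triangle}. So by \eqref{eigen} and Lemma \ref{sizes},
\[
T^\infty f_j\gtrsim r^{-\beta}R^{-\alpha-\tau}\,\Phi_\tau*(k_j\one_{\Gamma_j})\asymp r^{-\beta}R^{\frac\sigma2-\alpha-\tau}\,\Phi_\tau\qquad\text{on }A_i.
\]
No point lies in more than four of the sets $E_j$, and $\|\Phi_\tau\|_{L^p(A_i)}\asymp r^{\ell\tau}$ by \eqref{phinorm}. Testing $T^\infty$ on $\sum_jw_jf_j$, with $w_j\ge0$, therefore gives $\sum_jw_j2^{\Lambda(i,j)}\lesssim\|w\|_{\ell^p}$, where $\Lambda$ is as in \eqref{Lambda}. Equivalently,
\[
\sum_{j=i+2}^{2i}2^{p'\Lambda(i,j)}\lesssim1\qquad\text{uniformly in }i.
\]
The first and last terms give $\Lambda(1,1)\le0$ and $\Lambda(1,2)\le0$. If both numbers vanished, the sum would equal $i-1$, which is unbounded. This is \eqref{new}, and the proof of Theorem \ref{main} is complete.
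\end{proof}

\end{document}
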